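\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\eps}{\varepsilon}

\title{\bf Large-sample accuracy of copying models and importance sampling under the coalescent with recombination}
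\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Copying models, such as that of Li and Stephens, stand in for the coalescent in much of population genetic inference, and underlie the standard importance samplers for its likelihood.
We bound their error.
If mutation, recombination and genic selection act at total scaled rate $\lambda$, then the mean squared Hellinger distance between the true and the copying distribution of a new haplotype, given $k$ others, is $O(\lambda^2(\log k)^3/k^2)$.
The constant does not depend on the type space, on the genetic mechanisms, or on the history of the population before time $2/\lambda$.
Consequently, given a panel of slightly more than $\lambda^2$ haplotypes, a copying model reproduces the joint law of all further haplotypes in total variation.
This threshold is sharp up to logarithms.
We deduce that, for data drawn from the model, untruncated importance samplers of Stephens--Donnelly type need a number of replicates which is bounded in the sample size, with or without recombination.
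Under the infinite sites model, the Stephens--Donnelly proposal is within relative entropy $O(\theta\log^2(1+\theta))$ of the posterior at every sample size, whereas the Griffiths--Tavar\'e proposal needs at least a power of the sample size in replicates.
\end{abstract}

\section{Introduction}

The coalescent \citep{kingman1982} and its extensions to recombination \citep{hudson1983,griffiths1997} and selection \citep{krone1997} assign a probability to every sample of genetic sequences.
That probability is a product of \emph{conditional sampling distributions} $\pi_k(\cdot\mid x)$, which give the law of a further sequence once $x=(x_1,\dots,x_k)$ has been observed.
Except in special cases such as parent-independent mutation, these distributions are unknown, and practical inference rests on approximating them.

The approximations originate in importance sampling.
\citet{griffiths1994a,griffiths1994b} estimated sampling probabilities by simulating histories backwards from the data.
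\citet{stephens2000} expressed the optimal proposal in terms of $\pi_k$, and replaced $\pi_k$ with the law of a randomly chosen member of $x$ subjected to a few mutations.
\citet{fearnhead2001} added recombination by letting the new sequence be a mosaic of the old ones.
\citet{deiorio2004} obtained the Stephens--Donnelly scheme by supposing that the lineage involved in the most recent event is uniformly distributed given the data.
Their principle was carried over to recombination by \citet{griffiths2008} and \citet{paul2010}.

\citet{li2003} proposed to use a product of such \emph{copying approximations} as the likelihood itself.
Their model is now a basic component of methods for phasing, imputation, ancestry inference \citep{lawson2012} and genealogy reconstruction \citep{kelleher2019}.
Its agreement with the coalescent has been assessed by simulation.
We are not aware of a bound on its error which is valid for general sequence models.

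Rigorous approximations of sampling probabilities exist when recombination is strong \citep{jenkins2010} or mutation is weak \citep{burden2019}.
For large samples and a fixed finite set of alleles, \citet{favero2022,favero2024} found the leading order of the sampling and transition probabilities, and the scaling limit of the typed genealogy.
The work closest to ours is that of \citet{faverokoskela}.
In the same setting, they proved that the normalised weights of both the Griffiths--Tavar\'e (GT) and the Stephens--Donnelly (SD) algorithm converge to one, provided that the algorithms are stopped while a positive fraction of the lineages remains.
Their theory does not reach untruncated algorithms, the infinite sites model or recombination, and it does not distinguish GT from SD.
For infinite sites, their simulations suggested that SD weights degenerate exponentially in the number of steps.

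We treat all of these models at once.
Let $\lambda$ be the total scaled rate of mutation, recombination and selection.
Our first main result, Theorem \ref{thm:copying}, is that every copying approximation $\hat\pi_k$ satisfies
\begin{equation*}
\E\,H^2(\pi_k,\hat\pi_k)\le C\,\frac{\lambda^2(\log k)^3}{k^2},\qquad k\ge2\lambda,
\end{equation*}
where $H$ is the Hellinger distance and $C$ does not depend on the genetic model.
Up to logarithms, the right-hand side is the probability of two events on the new lineage.
In particular it is summable in $k$.
Thus, given a panel of $M\gg\lambda^2(\log \lambda)^3$ haplotypes, no test can tell whether an infinite sequence of further haplotypes came from the coalescent or from the Li--Stephens model.
Proposition \ref{prop:lower} shows that this can fail completely when $M\ll\lambda^2\log\lambda$.
The source of the upper bound is Theorem \ref{thm:entropy}, which controls the error in the principle of \citet{deiorio2004}.

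Our second main result concerns exact likelihoods.
Theorem \ref{thm:is} shows that samplers built from copying approximations reach a given accuracy with a number of replicates which does not depend on the sample size.
There is no truncation, and recombination is allowed.
Theorem \ref{thm:ism} makes this quantitative for the infinite sites SD algorithm, and shows that the GT algorithm needs at least a power of the sample size in replicates.
Measured by the number of replicates, it is therefore GT which degenerates for large infinite sites samples, and SD which does not.

The proof passes to a universal model which records which alleles descend from which, and of which every genetic model is a randomised image.
We then differentiate in time the entropy of that model relative to an explicit weight of Ewens type.
This step is in the spirit of the relative entropy method \citep{yau1991} and of Fisher information bounds for invariant measures \citep{bogachev1995}.
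We also use the urn of \citet{hoppe1984}, a known chain rule for the Hellinger distance, and the approach of \citet{chatterjee2018} to sample sizes in importance sampling.

Section \ref{sect:setting} defines the models and their copying approximations, and Section \ref{sect:copying} states the error bounds.
Proposal distributions are described in Section \ref{sect:proposals}, and the resulting algorithms are analysed in Section \ref{sect:is}.
The proofs are collected in Section \ref{sect:proofs}, and Section \ref{sect:discussion} discusses limitations and open questions.

\section{Setting and notation}\label{sect:setting}

We write $[k]=\{1,\dots,k\}$, $\KL$ for relative entropy, $\TV(p,q)=\sup_A|p(A)-q(A)|$, and $H^2(p,q)=\int(\sqrt{dp}-\sqrt{dq})^2$.
Recall that $\TV^2\le H^2\le\min(2\TV,\KL)$, and that $H^2$ and $\KL$ are jointly convex and do not increase under Markov kernels.

\subsection{The ancestral graph and its sampling distributions}

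Let $E$ be a Polish space of types, $P(x,\cdot)$ a mutation kernel, and $R(x,y,\cdot)$ a kernel giving the type of an offspring of two parents.
Let $\theta,\rho\ge0$, and put
\begin{equation*}
\lambda=\theta+\rho,\qquad K(x,y,\cdot)=\frac{\theta P(x,\cdot)+\rho R(x,y,\cdot)}{\lambda}.
\end{equation*}
The \emph{ancestral graph} of $n$ individuals starts from $n$ lineages and runs backwards in time.
Each pair of lineages merges at rate $1$.
Each lineage has an \emph{event} at rate $\lambda/2$, at which it is replaced by an ordered pair of parents.
Types are passed forwards in time. They are unchanged at mergers and are drawn from $K$ at events.

\begin{Assumption}[Model]\label{ass:model}
We have $\lambda\ge1$.
The lineages present at time $2/\lambda$ receive as types distinct terms of an exchangeable sequence which is independent of the graph.
\end{Assumption}

This assumption is in force throughout.
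The graphs are consistent in $n$, so the types $X_1,X_2,\dots$ of the individuals form an exchangeable sequence.
We denote the law of $(X_1,\dots,X_n)$ by $p_n$, for $n\le\infty$.
The model is \emph{stationary} if, for every $t$, giving the lineages at time $t$ types from $p_\infty$ produces $p_\infty$ again.
Stationarity will be needed only for importance sampling.

The kernel $R$ can describe crossover or gene conversion.
It can also describe genic selection, through $R(x,y,\cdot)=s(y)\delta_y+(1-s(y))\delta_x$ with $s:E\to[0,1]$, or any mixture of these.

\begin{Remark}[Infinite sites]\label{rmk:ism}
The stationary infinite sites model fits this setting as follows.
Let $E=(\mathbb R/\mathbb Z)^{\mathbb Q\cap[0,1]}$.
For a finitely supported integer-valued signed measure $h$ on $[0,1]$, put $\iota(h)=(\sqrt2\,h([0,q])\bmod1)_q$.
Then $\iota$ is an injective homomorphism into a compact group.
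With $\omega$ uniform on $[0,1]$, a mutation sends $x$ to $x+\iota(\delta_\omega)$.
A crossover sends $(x,x+\iota(h))$ to $x+\iota(h|_{(\omega,1]})$, and any other pair $(x,y)$ to $x$.
Run the graph until it consists of one lineage, and give that lineage a Haar distributed type.
By translation invariance, the model is stationary and $X_1$ is independent of the differences $X_i-X_1$.
These differences encode exactly the usual data, namely the segregating sites and the carriers of each derived allele.
\end{Remark}

\subsection{Conditional sampling distributions and copying approximations}

For $x\in E^k$, let $\pi_k(\cdot\mid x)$ and $\pi^{(2)}_k(\cdot\mid x)$ be the laws of $X_{k+1}$ and of $(X_{k+1},X_{k+2})$ given $(X_1,\dots,X_k)=x$.
Let $e_x=k^{-1}\sum_i\delta_{x_i}$.
For a kernel $\nu$ from $E^k$ to $E^2$, define
\begin{equation*}
U_k[\nu](\cdot\mid x)=\frac{k}{k+\lambda}\,e_x+\frac{\lambda}{k+\lambda}\int K(a,b,\cdot)\,\nu(da,db\mid x),
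\end{equation*}
and put
\begin{equation*}
u_k=U_k[\pi_k^{(2)}],\qquad \pi_k^\circ=U_k[e_x\otimes e_x].
\end{equation*}
The kernel $\pi^\circ_k$ is explicit: it copies a member of $x$, or applies one event to two members of $x$.
The kernel $u_k$ is intractable.
In a stationary model, conditioning on the first transition of the graph gives the familiar sampling recursion
\begin{equation}\label{eq:recursion}
p_{k+1}=\Sym(p_k\otimes u_k),
\end{equation}
where $\Sym$ averages over permutations of the individuals.

\begin{Definition}[Copying approximation]\label{def:copying}
A sequence of kernels $\hat\pi_k$ from $E^k$ to $E$, $k\ge0$, is a copying approximation with constant $C_0$ if
\begin{equation*}
\TV\big(\hat\pi_k(\cdot\mid x),\pi_k^\circ(\cdot\mid x)\big)\le C_0\lambda^2/k^2\qquad\text{for all }k\ge2\lambda\text{ and }x\in E^k.
\end{equation*}
\end{Definition}

\begin{Remark}[The standard approximations]\label{rmk:standard}
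For $\rho=0$, \citet{stephens2000} use
\begin{equation}\label{eq:sd}
\hat\pi_k(\cdot\mid x)=\frac{k}{k+\theta}\sum_{m\ge0}\Big(\frac{\theta}{k+\theta}\Big)^me_xP^m,
\end{equation}
which satisfies Definition \ref{def:copying} with $C_0=1$.
Consider next a sequence of sites with mutation rates $\theta_l$ summing to $\theta$, and crossover rates $\rho_l$ summing to $\rho$.
The model of \citet{li2003} copies a uniformly chosen member of $x$, redraws that member after site $l$ with probability $1-e^{-\rho_l/k}$, and mutates site $l$ with probability $\theta_l/(k+\theta_l)$, all independently.
A given switch or mutation is the only one with probability $(\rho_l/k)(1+O(\lambda/k))$ or $(\theta_l/k)(1+O(\lambda/k))$, and two or more occur with probability $O(\lambda^2/k^2)$.
Hence this is a copying approximation with an absolute constant, whatever the number of sites.
The same count applies to its infinite sites version, and to the approximation of \citet{fearnhead2001}.
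\end{Remark}

Below, $C$ denotes a finite constant which may change from line to line, and which depends on nothing except $C_0$.
Expected distances between kernels on $E^k$ are taken over $x\sim p_k$.
We abbreviate
\begin{equation*}
\eps_k=\lambda^2(\log k)^3/k^2 .
\end{equation*}

\section{Asymptotic analysis of copying approximations}\label{sect:copying}

The approximation of \citet{deiorio2004} consists of dropping the symmetrisation from \eqref{eq:recursion}, that is, of equating $\pi_k$ with $u_k$.
Our central estimate bounds the error which this introduces.

\begin{Theorem}[Entropy bound]\label{thm:entropy}
There is an absolute constant $C$ such that, for every model satisfying Assumption \ref{ass:model} and every $k\ge2\lambda$,
\begin{equation*}
\E\,\KL(u_k\,\|\,\pi_k)=\KL(p_k\otimes u_k\,\|\,p_{k+1})\le C\eps_k .
\end{equation*}
\end{Theorem}
\begin{proof}See Section \ref{proof:entropy}.\end{proof}

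Given a copying approximation, let $\hat p_n=\hat\pi_0\otimes\dots\otimes\hat\pi_{n-1}$ be the product of approximate conditionals.
Let $\hat p^{M}_\infty=p_M\otimes\hat\pi_M\otimes\hat\pi_{M+1}\otimes\cdots$ be the law of the sequence which starts with a true panel of size $M$, and in which each later term is copied from all of its predecessors.

\begin{Theorem}[Accuracy of copying approximations]\label{thm:copying}
For every model satisfying Assumption \ref{ass:model} and every copying approximation, the following hold.
\begin{enumerate}
\item[(i)] For $k\ge2\lambda$, we have $\E\,H^2(\pi_k,\hat\pi_k)\le C\eps_k$.
\item[(ii)] For $M\ge2\lambda$, we have $\TV(p_\infty,\hat p^M_\infty)^2\le H^2(p_\infty,\hat p^M_\infty)\le C\lambda^2(\log M)^3/M$.
\item[(iii)] If $p_n\ll\hat p_n$ for each finite $n$, then $p_\infty\ll\hat p_\infty$, and the likelihood ratio $dp_n/d\hat p_n$ converges $p_\infty$-almost surely to a limit in $(0,\infty)$.
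\end{enumerate}
\end{Theorem}
\begin{proof}See Section \ref{proof:copying}.\end{proof}

The bound in (ii) is uniform over all models with a given $\lambda$.
Any test or confidence set which is calibrated under the copying model, conditionally on the panel, therefore keeps its level under the coalescent up to that total variation error, however large the sample.
Part (iii) says that the error in the Li--Stephens log-likelihood converges, and so does not accumulate, as the sample grows.

\begin{Remark}[Demography and small rates]
Nothing is assumed about population size, structure or selection before time $2/\lambda$.
If $\theta+\rho<1$, or if the model holds only back to a time $t_0<2/\lambda$, one can add silent mutations to raise $\lambda$ to $\lambda'=\max(1,\lambda,2/t_0)$.
This changes $\pi_k^\circ$ by at most $(\lambda'/k)^2$ in total variation, so Theorem \ref{thm:copying} holds with $\lambda'$ in place of $\lambda$.
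\end{Remark}

The panel size required in (ii) cannot be reduced by more than a logarithmic factor.

\begin{Proposition}[Sharpness]\label{prop:lower}
Consider the stationary infinite sites model with $\rho=0$, and copying approximations with a fixed constant $C_0$.
If $\theta\to\infty$ and $M=o(\theta^2\log\theta)$, then $\TV(p_\infty,\hat p^M_\infty)\to1$.
\end{Proposition}
\begin{proof}See Section \ref{proof:lower}.\end{proof}

\subsection{Heuristic explanation of the entropy bound}

Suppose that $E$ is finite and the model is stationary.
By \eqref{eq:recursion}, symmetric functions have the same mean under $p_k\otimes u_k$ as under $p_{k+1}$.
Apply this to $\log(p_{k+1}/\Phi)$, where $\Phi$ is any positive symmetric weight on $E^{k+1}$, and let $w$ be the conditional law of the last coordinate under $\Phi$.
The result is
\begin{equation*}
\E\,\KL(u_k\|\pi_k)+\E\,\KL(\pi_k\|w)=\E\,\KL(u_k\|w).
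\end{equation*}
It is therefore enough to guess a symmetric weight whose conditional law is close to $u_k$.

If every event creates a new allele whose parents are recorded, there is a natural guess.
It is the Ewens formula in which an allele carried by $n_a$ individuals, and used $c_a$ times as a parent, is counted $n_a+c_a$ times.
The resulting error is about $k^{-1}\sum_ac_a^2/n_a$.
There are about $\lambda\log k$ alleles, and their parents are roughly size-biased, so the error is $\lambda^2/k^2$ up to logarithms.
The proof must also handle parents which are absent from the sample, and the very large number of remote ancestors.
For the latter we stop the graph at a time of order $1/\lambda$, and replace stationarity by averaging over that time.

\section{Proposal distributions}\label{sect:proposals}

In this section and the next, the model is stationary.

\subsection{Proposals of copying type}

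\begin{Definition}[Backward steps]\label{def:step}
Let $\nu$ be a kernel from $E^k$ to $E^2$.
Draw $z\sim p_k$ and $(a,b)\sim\nu(\cdot\mid z)$, and draw $I$ uniformly from $[k+1]$.
Form $x\in E^{k+1}$ by placing $z$ in the coordinates other than $I$, and independently choosing one of the following.
\begin{itemize}
\item For each $j\ne I$, with probability $1/(k+\lambda)$, set $x_I=x_j$. The ancestral state is $z$.
\item With probability $\theta/(k+\lambda)$, draw $x_I\sim P(a,\cdot)$. The ancestral state is $(z,a)$.
\item With probability $\rho/(k+\lambda)$, draw $x_I\sim R(a,b,\cdot)$. The ancestral state is $(z,a,b)$.
\end{itemize}
The step consists of $I$, the choice made, and the ancestral state.
We write $\Gamma_k[\nu]$ for the joint law of $x$ and the step.
\end{Definition}

Under $\Gamma_k[\pi_k^{(2)}]$ we have $x\sim p_{k+1}$, by \eqref{eq:recursion}, and the law of the step given $x$ is the \emph{true backward kernel}.
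Iterating this kernel until one lineage remains gives the posterior law of the history of a sample.
A proposal is any other kernel from states to steps.
It is \emph{valid} if the true kernel is absolutely continuous with respect to it, at almost every state.

\begin{Definition}[Proposals of copying type]\label{def:proposal}
Let $\hat\nu_k$ satisfy $\TV(\hat\nu_k(\cdot\mid z),e_z\otimes e_z)\le C_0\lambda/k$ for all $z$.
Let $q_k^*(\cdot\mid x)$ choose $I$ uniformly, and draw the rest of the step from a version of $\Gamma_k[\hat\nu_k](\cdot\mid x,I)$.
A valid proposal is of copying type if, for all $k\ge2\lambda$ and $x\in E^{k+1}$, it is within $C_0\lambda^2/k^2$ of $q_k^*(\cdot\mid x)$ in total variation.
\end{Definition}

For finite $E$ and $\rho=0$, drawing $a$ from \eqref{eq:sd} makes $q_k^*$ exactly the SD proposal.
With recombination one can draw $a$ and $b$ successively from any copying approximation.
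This gives the analogue of the proposal of \citet{fearnhead2001} in which both parental haplotypes are imputed in full.
If $q_k^*$ is not valid, the tolerance in the definition allows it to be mixed with any valid proposal, with weight $k^{-2}$.

\subsection{Infinite sites proposals}

Consider the infinite sites model with $\rho=0$.
Call a lineage \emph{eligible} if it shares its haplotype with another lineage, or carries a mutation which no other lineage carries.
Both classical proposals choose an eligible lineage.
In the first case they merge it with a uniformly chosen identical lineage, and in the second they remove a uniformly chosen private mutation.

The SD proposal \citep{stephens2000} chooses the eligible lineage uniformly.
The GT proposal \citep{griffiths1994a} gives total weight $m-1$ to the carriers of a haplotype of multiplicity $m\ge2$.
With $k$ lineages present, it gives weight $\theta(m'+1)/k$ to a removal whose result is already carried by $m'$ lineages.
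Both proposals are valid, and they allow the same steps.

\section{Asymptotic analysis of importance sampling algorithms}\label{sect:is}

Draw the data $x$ from $p_n$.
Let $\PP_n$ and $\QQ_n$ be the joint laws of the data and their history under the true kernel and under a valid proposal.
The \emph{normalised weight} is $W=d\PP_n/d\QQ_n$.
The usual importance weight is $W$ times the likelihood of $x$.
With $N$ conditionally independent replicates, the mean relative error of the likelihood estimator is therefore
\begin{equation*}
\err(n,N)=\E\Big|\frac1N\sum_{i=1}^NW_i-1\Big| .
\end{equation*}
Let $W^{M}$ be the normalised weight of the history stopped when it first has $M$ lineages.

\begin{Theorem}[Samplers of copying type]\label{thm:is}
For every stationary model and every proposal of copying type, the following hold.
\begin{enumerate}
\item[(i)] For $n\ge M\ge3\lambda$, we have $\E_{\QQ_n}|W^M-1|\le C\lambda(\log M)^{3/2}M^{-1/2}$.
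\item[(ii)] The untruncated algorithm satisfies $\lim_{N\to\infty}\sup_{n\ge2}\err(n,N)=0$.
\end{enumerate}
\end{Theorem}
\begin{proof}See Section \ref{proof:is}.\end{proof}

\citet{faverokoskela} obtain $W^M\to1$ for a fixed finite type space, given limiting sample frequencies, and $M$ proportional to $n$.
Part (i) gives a rate, on average over the data, which involves neither $n$ nor the type space.
The rate in (ii) depends on how the proposal treats the last few lineages.
For infinite sites it can be made explicit.

\begin{Theorem}[Infinite sites]\label{thm:ism}
Consider the stationary infinite sites model with $\rho=0$ and $\theta\ge1$.
\begin{enumerate}
\item[(i)] For the untruncated SD algorithm and all $n,N\ge2$,
\begin{equation*}
\KL(\PP_n\|\QQ_n)\le C\theta\log^2(1+\theta),\qquad \err(n,N)\le\frac{C\theta\log^2(1+\theta)}{\log N}.
\end{equation*}
\item[(ii)] For the untruncated GT algorithm with $\theta$ fixed, $\liminf_{n\to\infty}\err(n,N_n)\ge1/2$ whenever $N_n\le n^{1/100}$.
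\end{enumerate}
\end{Theorem}
\begin{proof}See Section \ref{proof:ism}.\end{proof}

An SD replicate takes $n+O(\theta\log n)$ steps on average.
For fixed $\theta$, the infinite sites likelihood of typical data can thus be estimated to any fixed relative accuracy in $O(n)$ steps, without resampling.

\section{Proofs}\label{sect:proofs}

\subsection{Two preliminary lemmas}

\begin{Lemma}\label{lem:paintbox}
Consider an exchangeable random partition of $\mathbb N$, and let $D_k$ be the number of blocks which meet $[k]$.
For each such block $a$, let $n_a=|a\cap[k]|$ and let $f_a$ be its asymptotic frequency.
Put $F=\sum_af_a$ and $V=\sum_af_a\log(kf_a/n_a)+1-F$.
Then
\begin{equation*}
V\ge\sum_a\big(\sqrt{f_a}-\sqrt{n_a/k}\big)^2,\qquad \E[1-F]\le\frac{\E D_{k+1}}k,\qquad \E V\le\frac{3\,\E D_{k+1}}k .
\end{equation*}
\end{Lemma}
\begin{proof}
The first bound follows from $f\log(f/e)-f+e\ge(\sqrt f-\sqrt e)^2$ for $f\ge0$ and $e>0$.
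The mean of $1-F$ is the probability that $k+1$ is a singleton in $[k+1]$, which gives the second bound by exchangeability.

By the paintbox representation \citep{kingman1982}, given all the frequencies, a block of frequency $f>0$ has $m\sim\mathrm{Bin}(k,f)$ members in $[k]$.
For $m\ge1$,
\begin{equation*}
\log\frac{kf}{m}\le\frac{(k+1)f}{m+1}-1+\frac2{m+1}.
\end{equation*}
Moreover, $\E[(k+1)f/(m+1);\,m\ge1]=\PP(\mathrm{Bin}(k+1,f)\ge2)\le\PP(m\ge1)$.
Hence $\E[f\log(kf/m);\,m\ge1]\le2\PP(m\ge1)/(k+1)$.
Summing over blocks gives the third bound.
\end{proof}

Inequalities of the following form are known; see \citet{jayram2009} and \citet[Lemma D.2]{foster2024}. We include a short proof.

\begin{Lemma}\label{lem:chain}
Let $\PP$ and $\QQ$ be laws of a finite or infinite sequence in Polish spaces.
Let $h_i$ be the squared Hellinger distance between their conditional laws of the $i$th term given the past.
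Then $H^2(\PP,\QQ)\le4\,\E_\PP\sum_ih_i$.
\end{Lemma}
\begin{proof}
Let $L_i$ be the likelihood ratio of $\QQ$ to $\PP$ on the first $i$ terms, and let $\gamma(L)=2L/(1+L)\le\sqrt L$.
Given the past, let $p,q$ be the two conditional densities of the $i$th term with respect to a common measure.
Put $\alpha=L_{i-1}/(1+L_{i-1})$ and $m=(1-\alpha)p+\alpha q$.
If $\alpha=0$, then $L_i=0$. Otherwise the conditional $\PP$-mean of $\gamma(L_i)-\gamma(L_{i-1})$ is
\begin{equation*}
2\alpha(1-\alpha)\int\frac{p(q-p)}m=-2\alpha^2(1-\alpha)\int\frac{(q-p)^2}m\ge-2h_i,
\end{equation*}
because $(\sqrt p+\sqrt q)^2\le m/(\alpha(1-\alpha))$ by the Cauchy--Schwarz inequality.
Thus the squared Hellinger distance on the first $n$ terms is $2(1-\E_\PP\sqrt{L_n})\le4\E_\PP\sum_ih_i$. Now let $n\to\infty$.
\end{proof}

\subsection{Entropy bound -- Proof of Theorem \ref{thm:entropy}}\label{proof:entropy}

Throughout this section $k\ge2\lambda$ and $t\in[1/\lambda,2/\lambda]$.

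\subsubsection{The graph of alleles}

Stop the ancestral graph at time $t$.
We call each event before time $t$, and each lineage at time $t$, an \emph{allele}. Those of the second kind are \emph{roots}.
A lineage \emph{carries} the first allele which it meets when it is followed backwards.
From each event, draw an ordered pair of \emph{arrows} to the alleles carried by its parents.

Let $G_n$ be the resulting directed acyclic graph for individuals $1,\dots,n$, together with the record of which allele each individual carries, up to isomorphism.
Every allele is reached from some individual along arrows, so alleles can be named canonically.
We write $|g|$ for the number of alleles of such a graph $g$.
An allele is \emph{sampled} if some individual carries it.
For a sampled allele $a$, let $n_a$ be the number of its carriers, and let $c_a$ be the number of arrows which point to $a$ from sampled alleles.

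If $g$ has $k+1$ individuals, let $g^-$ be obtained by deleting individual $k+1$ and all alleles which cannot be reached from $[k]$.
Thus $G_{k+1}^-=G_k$.
Put $\Delta=|g|-|g^-|$.
We call $g$ \emph{regular} if the allele of individual $k+1$ is either
\begin{itemize}
\item[(a)] an allele $a$ which is sampled in $g^-$, or
\item[(b)] an event which is not in $g^-$, with arrows to alleles $a,b$ which are both sampled in $g^-$.
\end{itemize}
The sets of regular and irregular graphs are denoted by $\reg$ and $\irr$.

Let $A_t$ be the law of $G_{k+1}$.
Define a second law $B_t$ as follows.
With probability $k/(k+\lambda)$, take $G_k$ and give individual $k+1$ the allele of a uniformly chosen member of $[k]$.
Otherwise take $G_{k+2}$, add an allele with arrows to the alleles of individuals $k+1$ and $k+2$, and replace these two individuals by a single one carrying the new allele.
Under both $A_t$ and $B_t$, the graph $g^-$ is distributed as $G_k$.
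Conditioning on the first transition of the ancestral graph gives
\begin{equation}\label{eq:kolmogorov}
\frac{d}{dt}A_t=r_k(\Sym B_t-A_t),\qquad\text{where } r_i=\frac{(i+1)(i+\lambda)}2 .
\end{equation}

Given $g$, assign to its roots the exchangeable types which the model produces at time $t$, and generate the types of the other alleles from $K$.
This Markov kernel maps $A_t$ to $p_{k+1}$ and $B_t$ to $p_k\otimes u_k$.
Hence, for every $t$ in our interval,
\begin{equation}\label{eq:processing}
\KL(p_k\otimes u_k\|p_{k+1})\le\KL(B_t\|A_t).
\end{equation}
The right-hand side depends only on $k$, $\lambda$ and $t$.

\subsubsection{Three estimates on the graph}

\begin{Lemma}\label{lem:size}
For $n\in\{k,k+1,k+2\}$ we have $\E|G_n|\le C\lambda\log k$ and $\E|G_n|^2\le Ck^2$.
If $L_s$ is the number of lineages ancestral to $[k]$ at time $s$, then
\begin{equation}\label{eq:lineages}
\int_0^s\E L_v\,dv\le2\log(1+ks/2)+C\lambda s,\qquad s\le t.
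\end{equation}
\end{Lemma}
\begin{proof}
By Jensen's inequality, $m(s)=\E L_s$ satisfies $m'\le(\lambda+1)m/2-m^2/2\le\lambda m-m^2/2$.
So $y=e^{-\lambda s}m$ satisfies $y'\le-y^2/2$, and $m(s)\le e^{\lambda s}k/(1+ks/2)$.
For $s\le t$ this is at most $k/(1+ks/2)+C\lambda$, which gives \eqref{eq:lineages}.
It also gives $\E|G_k|=\frac\lambda2\int_0^tm+m(t)\le C\lambda\log k$.
Finally, $|G_k|$ is stochastically at most twice the size at time $t\le2/\lambda$ of a Yule process of rate $\lambda/2$ started from $k$.
The same arguments apply to $k+1$ and $k+2$.
\end{proof}

Since $\log(k+|g|)\le4\log k+(k+|g|)/k^4$, the lemma implies that
\begin{equation}\label{eq:log}
\E\big[Y\log(k+|G_{k+1}|)\big]\le4(\log k)\,\E Y+C/k^2\qquad\text{whenever }0\le Y\le|G_{k+1}|.
\end{equation}

Call a lineage \emph{primary} if it is joined to one of the individuals $1,\dots,k$ by a path without events.
The number $\ell_s$ of primary lineages is a pure death process, which leaves $j$ at rate $j(j-1+\lambda)/2$.
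Independently of the times and of the other drops, the drop from $j$ is caused by an event with probability $\lambda/(j-1+\lambda)$, and by a merger otherwise.

\begin{Lemma}\label{lem:irregular}
We have $\E_{A_t}[1+\Delta;\irr]\le C\lambda^2(\log k)/k^2$ and $B_t(\irr)\le C\lambda^2(\log k)/k^2$.
\end{Lemma}
\begin{proof}
The allele of individual $k+1$ fails to be sampled in $G_k$ with probability at most $\E|G_{k+1}|/(k+1)$, by exchangeability.
So $B_t(\irr)\le2\lambda\E|G_{k+1}|/k^2$, which is the second claim.

Let $\zeta$ be the first time at which the lineage of individual $k+1$ has an event or merges with a primary lineage, in the unstopped graph.
Before $\zeta$ and while $\ell_s=i$, the total rate at which $\ell$ drops or $\zeta$ occurs is $i(i-1+\lambda)/2+i+\lambda/2=r_i$.
The rate of drops is $r_{i-1}$.
Hence level $i\in\{0,\dots,k\}$ is reached before $\zeta$ with probability $r_i/r_k$, and
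\begin{equation}\label{eq:zeta}
\PP(\zeta\text{ is an event})=\sum_{i=0}^k\frac{\lambda}{2r_k}=\frac\lambda{k+\lambda},\qquad
\E\zeta^2=2\sum_{0\le i\le j\le k}\frac{1}{r_ir_j}\frac{r_i}{r_k}=\frac4{r_k}\sum_{j=0}^k\frac1{j+\lambda}\le\frac{C\log k}{k^2}.
\end{equation}

A \emph{path} starts from individual $k+1$ and follows one parent at each event.
It is \emph{free} until it merges with a primary lineage.
Let $\xi$ be the number of free paths which end at their second or a later event before time $t$, plus the number of free paths which end at time $t$.
A free path which picks its parents by fair coin tosses has events at rate $\lambda/2$ and stops being free at rate $\ell_s$, and it does not affect $\ell$.
Put $S(s)=\E\exp(-\int_0^s\ell_v\,dv)$.
Weighting a path with $j$ events by $2^j$ shows that the mean number of free paths at time $s$ is $e^{\lambda s/2}S(s)$.
The mean number of those without events is $e^{-\lambda s/2}S(s)=\PP(\zeta>s)$.
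As $1\le\lambda t\le2$,
\begin{equation}\label{eq:xi}
\E\xi=\frac\lambda2\int_0^t(e^{\lambda s}-1)\PP(\zeta>s)\,ds+e^{\lambda t}\PP(\zeta>t)\le C\lambda^2\E\zeta^2\le\frac{C\lambda^2\log k}{k^2}.
\end{equation}
Every allele of $G_{k+1}$ outside $G_k$ is the end of a free path, so $\Delta\le1+\xi$.

Let $O$ be the occurrence of an event on the lineage of individual $k+1$ before time $t$, and before it merges with any lineage ancestral to $[k]$.
On $O$, the time $\zeta$ is an event.
By Jensen's inequality and \eqref{eq:lineages},
\begin{equation*}
\PP(O)=\frac\lambda2\int_0^te^{-\lambda s/2}\,\E e^{-\int_0^sL_v\,dv}\,ds\ge\frac\lambda2\int_0^t\frac{1-C\lambda s}{(1+ks/2)^2}\,ds\ge\frac\lambda k-\frac{C\lambda^2\log k}{k^2}.
\end{equation*}
If $\xi=0$ and $\zeta$ is a merger, then $G_{k+1}$ is regular of kind (a).
If $\xi=0$ and $O$ holds, it is regular of kind (b).
Therefore $A_t(\irr)\le\E\xi+\lambda/(k+\lambda)-\PP(O)\le C\lambda^2(\log k)/k^2$, by \eqref{eq:zeta} and \eqref{eq:xi}.
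The first claim follows because $\E_{A_t}[1+\Delta;\irr]\le2A_t(\irr)+\E\xi$.
\end{proof}

\begin{Lemma}\label{lem:arrows}
Summing over the sampled alleles of $G_k$, we have $\E\sum_ac_a^2/n_a\le C\lambda^2(\log k)^3/k$.
\end{Lemma}
\begin{proof}
Let $\tau_j$ be the time at which $\ell$ drops from $j$ to $j-1$.
Let $\mathcal E_j$ be the occurrence of $\tau_j<t$ with the drop caused by an event.
If $\tau_j<t$, let $G^{j}$ be the graph of alleles of the $j-1$ remaining primary lineages over $(\tau_j,t]$, with counts $n_a^j$ and $c_a^j$.

The arrows counted by $c_a$ come from the events at the times $\tau_j$.
An allele older than $\tau_j$ is sampled in $G_k$ exactly when it is sampled in $G^j$.
If $d\le2$ arrows of the event at $\tau_j$ point to such an allele $a$, they raise its squared count by $(c_a^j+d)^2-(c_a^j)^2\le d(2c_a^j+2)$.
Let $a(j)$ be the allele of the first parent of that event.
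By symmetry between the two parents,
\begin{equation}\label{eq:arrows1}
\E\sum_a\frac{c_a^2}{n_a}\le4\sum_{j=2}^k\E\bigg[\frac{c^j_{a(j)}+1}{n_{a(j)}};\ \mathcal E_j,\ a(j)\text{ is sampled in }G^j\bigg].
\end{equation}

We first replace $n_{a(j)}$ by $n^j_{a(j)}$.
List the $j$ primary lineages just before $\tau_j$ in random order.
Let $s_1,\dots,s_j$ be the numbers of individuals joined to them by paths without events.
These numbers are independent of $\tau_j$ and of everything which happens to the $j$ lineages from $\tau_j$ onwards.
Read forwards in time, the primary lineages form Hoppe's urn: from level $l$ to level $l+1$, each of them splits with probability $1/(l+\lambda)$, and a new one appears otherwise.
So $s_1-1$ is beta-binomial with $k-j$ trials and parameters $(1,j-1+\lambda)$.
Its mass function is non-increasing, with mass $(j-1+\lambda)/(k-1+\lambda)$ at zero.
Hence
\begin{equation*}
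\E[1/s_1]\le(1+\log k)(j-1+\lambda)/k .
\end{equation*}
If $J$ is the set of primary lineages which carry $a(j)$, then $|J|=n^j_{a(j)}$ and $1/n_{a(j)}=1/\sum_{i\in J}s_i\le|J|^{-2}\sum_{i\in J}1/s_i$.
We may therefore replace $1/n_{a(j)}$ in \eqref{eq:arrows1} by $\E[1/s_1]/n^j_{a(j)}$.

Given $\tau_j$ and $\mathcal E_j$, the $j-1$ primary lineages and the first parent are $j$ exchangeable lineages.
Let $n_a'$ and $c_a'$ be the counts in their graph of alleles, and let $D'\le|G^j|+1$ be its number of sampled alleles.
The allele $a=a(j)$ is sampled in $G^j$ exactly when $n'_a\ge2$.
In that case $n_a^j=n_a'-1$ and $c_a^j=c_a'$.
By exchangeability, the conditional mean of $(c^j_{a(j)}+1)/n^j_{a(j)}$, restricted to this case, equals that of
\begin{equation*}
\frac1j\sum_{a:\,n_a'\ge2}\frac{n_a'(c_a'+1)}{n_a'-1}\le\frac{6D'}j\le\frac{12|G^j|}j .
\end{equation*}
The cause of the drop is independent of $(\tau_j,G^j)$, and $|G^j|\le|G_k|$.
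So $\E[|G^j|;\mathcal E_j]\le\lambda\E|G_k|/(j-1+\lambda)$.
The $j$th term of \eqref{eq:arrows1} is thus at most $C\lambda(\log k)\E|G_k|/(kj)$.
Summing over $j$ and using Lemma \ref{lem:size} completes the proof.
\end{proof}

\subsubsection{A symmetric reference weight}

For a graph $g$ with $k$ or $k+1$ individuals, define
\begin{equation*}
\varphi(g)=\sum_{a\text{ sampled}}\log\frac{\lambda\,(n_a+c_a-1)!}{k^{c_a}},\qquad
\Psi(t)=\E_{A_t}\big[\log A_t(g)-\varphi(g)\big].
\end{equation*}
Both $\varphi$ and $A_t$ are invariant under permutations of the individuals.

\begin{Lemma}\label{lem:psi}
We have $|\Psi(t)+\log(k+1)!|\le C\lambda(\log k)^2$.
Moreover, $\Psi$ is absolutely continuous on $[1/\lambda,2/\lambda]$, with
$\Psi'(t)=r_k(\E_{B_t}-\E_{A_t})[\log A_t-\varphi]$ almost everywhere.
\end{Lemma}
\begin{proof}
Let $\bar g$ be obtained from $g$ by forgetting the individuals and keeping the counts $n_a$.
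Under $A_t$ and given $\bar g$, the graph $g$ is uniform on a set of size $(k+1)!/(|\mathrm{Aut}\,\bar g|\prod_an_a!)$.
Writing $\mathrm{Ent}$ for Shannon entropy, we get
\begin{equation*}
\Psi(t)+\log(k+1)!=-\mathrm{Ent}(\bar g)+\E\log|\mathrm{Aut}\,\bar g|+\E\Big[\sum_a\log n_a!-\varphi(g)\Big].
\end{equation*}
Each of the three terms is at most $C\E[|g|\log(k+|g|)]$ in absolute value.
For the first, there are at most $((v^2+1)(k+2))^v$ values of $\bar g$ with $v$ alleles, and Gibbs' inequality applies after giving size $v$ the weight $2^{-v}$.
For the second, $|\mathrm{Aut}\,\bar g|\le|g|!$.
For the third, use $\sum_ac_a\le2|g|$, $n_a+c_a\le3(k+1)$ and $1\le\lambda\le k$.
The first claim now follows from \eqref{eq:log} and Lemma \ref{lem:size}.

Any graph $g$ can be realised by treating its alleles in topological order, merging the lineages which carry each allele and then applying its event, if it has one.
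This takes at most $k+1+3|g|$ transitions, with at most $k+1+|g|$ lineages at any time.
Hence $A_t(g)\ge\exp(-C_{k,\lambda}|g|^2)$ uniformly on our interval, for some constant $C_{k,\lambda}$.
The function $\varphi$ is bounded for fixed $k$, and $|g|$ has bounded second moments under $A_t$ and $B_t$.
So Fubini's theorem allows termwise differentiation of $\Psi$ using \eqref{eq:kolmogorov}.
The symmetrisation can be dropped because $\log A_t-\varphi$ is symmetric.
\end{proof}

From now on $n_a$ and $c_a$ refer to $g^-$, and $c=\sum_ac_a\le2k$.
Define
\begin{equation*}
Z=k+c+\frac{\lambda(k+c)(k+c+1)}{k^2},\qquad w(g)=\frac{\exp(\varphi(g)-\varphi(g^-))}{Z}.
\end{equation*}
Then
\begin{equation}\label{eq:Z}
k+\lambda\le Z\le k+\lambda+c+\lambda(4c+3)/k\le Ck .
\end{equation}
For regular graphs of kinds (a) and (b) respectively,
\begin{equation}\label{eq:w}
w(g)=\frac{n_a+c_a}Z,\qquad w(g)=\frac{\lambda(n_a+c_a)(n_b+c_b+\I(a=b))}{k^2Z}.
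\end{equation}
So $w$ sums to one over the regular graphs with a given $g^-$.

If $g$ is irregular, the allele of individual $k+1$ is not sampled in $g^-$.
Let $d\le2k$ be the number of arrows which point to it from sampled alleles.
Then $Zw(g)$ equals $\lambda\,d!\,k^{-d}$ times at most two factors in $[1/k,4]$, which account for its own arrows.
We have $d!\,k^{-d}\le((d+1)/2k)^d\le e$, and $d=0$ under $B_t$.
Therefore
\begin{equation}\label{eq:wirr}
w\le C\ \text{ on }\irr,\qquad\text{and}\qquad w\ge1/(Ck^3)\ \ B_t\text{-almost everywhere on }\irr.
\end{equation}

\subsubsection{Conclusion}

Let $\alpha(g)=A_t(g\mid g^-)$ and $\beta(g)=B_t(g\mid g^-)$.
The functions $\log A_t-\varphi$ and $\log(\alpha/w)$ differ by a function of $g^-$, which has the same law under $A_t$ and $B_t$.
By Lemma \ref{lem:psi}, $\Psi'(t)/r_k=(\E_{B_t}-\E_{A_t})\log(\alpha/w)$, and so
\begin{equation}\label{eq:identity}
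\KL(B_t\|A_t)=\E_{A_t}\log\frac w\alpha+\E_{B_t}\log\frac\beta w-\frac{\Psi'(t)}{r_k}.
\end{equation}
We split each expectation into its regular and irregular parts, and bound each of the four parts by $C\eps_k$.

\emph{Regular part under $A_t$.}
Since $\log y\le y-1$ and $w$ sums to one over regular extensions, $\E_{A_t}[\log(w/\alpha);\reg]\le A_t(\irr)\le C\eps_k$, by Lemma \ref{lem:irregular}.

\emph{Irregular part under $A_t$.}
Given $g^-$ and $\Delta$, the graph $g$ is determined by the allele of individual $k+1$ and by the arrows, if any, of the $\Delta$ new alleles.
There are at most $(|g|+1)^{2\Delta+1}$ possibilities.
So $\kappa(g)=(2|g|+2)^{-2\Delta-1}$ sums to at most one over the graphs with a given $g^-$.
Using $\log(1/\alpha)\le\kappa/(k^2\alpha)+\log(k^2/\kappa)$ and \eqref{eq:wirr}, we obtain
\begin{equation*}
\E_{A_t}\Big[\log\frac w\alpha;\irr\Big]\le\frac1{k^2}+C\,\E_{A_t}\big[(1+\Delta)\log(k+|g|);\irr\big]\le C\eps_k,
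\end{equation*}
by \eqref{eq:log} and Lemma \ref{lem:irregular}.

\emph{Irregular part under $B_t$.}
As $\beta\le1$, \eqref{eq:wirr} and Lemma \ref{lem:irregular} give $\E_{B_t}[\log(\beta/w);\irr]\le C(\log k)B_t(\irr)\le C\eps_k$.

\emph{Regular part under $B_t$.}
For kind (a) we have $\beta=n_a/(k+\lambda)$.
For kind (b) we have $\beta=\lambda f_{ab}/(k+\lambda)$, where $f_{ab}$ is the conditional probability, given $G_k$, that individuals $k+1$ and $k+2$ carry $a$ and $b$.
By \eqref{eq:w}, and since $Z\ge k+\lambda$,
\begin{equation}\label{eq:regB}
\E_{B_t}\Big[\log\frac\beta w;\reg\Big]\le
\E\bigg[\log\frac Z{k+\lambda}-\sum_a\frac{n_a}{k+\lambda}\log\Big(1+\frac{c_a}{n_a}\Big)\bigg]
+\frac\lambda{k+\lambda}\,\E\sum_{a,b}f_{ab}\log\frac{k^2f_{ab}}{n_an_b}.
\end{equation}
In the first expectation use \eqref{eq:Z} and $y-y^2/2\le\log(1+y)\le y$.
The two terms $c/(k+\lambda)$ cancel, leaving at most
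\begin{equation*}
\frac1{2k}\E\sum_a\frac{c_a^2}{n_a}+\frac{\lambda\,\E[4c+3]}{k^2}\le C\eps_k,
\end{equation*}
by Lemmas \ref{lem:arrows} and \ref{lem:size}, as $c\le2|G_k|$.

For the second expectation, apply Lemma \ref{lem:paintbox} to the partition of $\mathbb N$ by alleles.
For each $i>k$, record which sampled allele of $G_k$, if any, individual $i$ carries.
Given $G_k$, this sequence is exchangeable.
By de Finetti's theorem, $f_{ab}=\E[f_af_b\mid G_k]$.
Convexity of $y\log y$ then gives
\begin{equation*}
\E\sum_{a,b}f_{ab}\log\frac{k^2f_{ab}}{n_an_b}\le2\,\E\Big[F\sum_af_a\log\frac{kf_a}{n_a}\Big]\le2\,\E V\le\frac{C\lambda\log k}k .
\end{equation*}
Hence \eqref{eq:regB} is at most $C\eps_k$.

Finally, average \eqref{eq:processing} and \eqref{eq:identity} over $t\in[1/\lambda,2/\lambda]$.
By Lemma \ref{lem:psi},
\begin{equation*}
\KL(p_k\otimes u_k\|p_{k+1})\le C\eps_k+\frac{\lambda}{r_k}\big(\Psi(1/\lambda)-\Psi(2/\lambda)\big)\le C\eps_k .
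\end{equation*}
\qed

\subsection{Accuracy of copying approximations -- Proof of Theorem \ref{thm:copying}}\label{proof:copying}

Let $\mu$ be the de Finetti measure of $(X_i)$, and let $x=(X_1,\dots,X_k)$.
Apply Lemma \ref{lem:paintbox} to the partition of $\mathbb N$ by types, for which $D_{k+1}\le|G_{k+1}|$.
It gives $\E H^2(\mu,e_x)\le\E[V+1-F]\le C\lambda(\log k)/k$.
Since $\pi_k^{(2)}=\E[\mu\otimes\mu\mid x]$, convexity and subadditivity over products yield
\begin{equation}\label{eq:pair}
\E H^2(\pi_k^{(2)},e_x\otimes e_x)\le2\,\E H^2(\mu,e_x)\le C\lambda(\log k)/k .
\end{equation}
By convexity again, $H^2(u_k,\pi_k^\circ)\le\frac\lambda{k+\lambda}H^2(\pi_k^{(2)},e_x\otimes e_x)$.
Together with Theorem \ref{thm:entropy} and Definition \ref{def:copying}, this shows that each of $H^2(\pi_k,u_k)$, $H^2(u_k,\pi_k^\circ)$ and $H^2(\pi_k^\circ,\hat\pi_k)$ has mean at most $C\eps_k$.
The triangle inequality proves (i).

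Part (ii) follows from Lemma \ref{lem:chain}, because $\sum_{k\ge M}\eps_k\le C\lambda^2(\log M)^3/M$.

For (iii), $p_M\ll\hat p_M$ implies $\hat p_\infty^M\ll\hat p_\infty$.
By (ii), a $\hat p_\infty$-null set has $p_\infty$-measure at most $\TV(p_\infty,\hat p^M_\infty)$, which tends to zero.
So $p_\infty\ll\hat p_\infty$.
By martingale convergence, $dp_n/d\hat p_n$ tends to $dp_\infty/d\hat p_\infty$, which is finite and positive $p_\infty$-almost surely.
\qed

\subsection{Sharpness -- Proof of Proposition \ref{prop:lower}}\label{proof:lower}

Choose integers $M'\ge M$ with $M'/\theta^2\to\infty$ and $M'=o(\theta^2\log\theta)$.
Let $\mathcal A$ be the set of sequences in which some individual $j>M'$ carries two mutations carried by none of $1,\dots,j-1$.
A draw from $\pi_{j-1}^\circ$ never has this property.
So $\hat p_\infty^M(\mathcal A)\le\sum_{k\ge M'}C_0\theta^2/k^2\to0$.

Under $p_\infty$ the genealogy is Kingman's coalescent on $\mathbb N$.
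Let $T_j$ be the time at which individual $j$ first shares a block with a smaller label.
The corresponding branches are disjoint, and given the tree they carry independent Poisson numbers of mutations with means $\theta T_j/2$.
To prove $p_\infty(\mathcal A)\to1$, it suffices to show that $\sum_{j>M'}\min(\theta^2T_j^2,1)\to\infty$ in probability.

Let $\sigma_i$ be the first time at which there are $i$ blocks, and let $J_i$ be the number of these blocks which miss $[M']$.
We have $i\sigma_i\to2$ almost surely, and the $i$ block frequencies, in random order, are uniform on the simplex \citep{kingman1982}.
A given block therefore misses $[M']$ with probability $(i-1)/(M'+i-1)$.
Two given blocks both do so with probability $(i-1)(i-2)/((M'+i-1)(M'+i-2))$, which is at most the square of the former.
Thus $\operatorname{Var}J_i\le\E J_i$.

Let $\mathcal I$ be the set of powers of two in $[\theta^{5/4},\theta^{7/4}]$.
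Uniformly on $\mathcal I$, we have $\E J_i\sim i^2/M'\ge\theta^{1/2}/\log\theta$ for large $\theta$.
By Chebyshev's inequality and a union bound, with probability tending to one, $J_i\ge i^2/(2M')$ and $\sigma_i\ge1/i$ for all $i\in\mathcal I$.
The least element $j$ of a block counted by $J_i$ satisfies $j>M'$ and $T_j\ge\sigma_i$.
Since $\sum_{i\in\mathcal I}(\theta/i)^2\,\I(T\ge1/i)\le\frac43\min(\theta^2T^2,1)$ for all $T\ge0$, it follows that
\begin{equation*}
\sum_{j>M'}\min(\theta^2T_j^2,1)\ge\frac34\sum_{i\in\mathcal I}\frac{\theta^2J_i}{i^2}\ge\frac{3\theta^2|\mathcal I|}{8M'}\longrightarrow\infty .
\end{equation*}
\qed

\subsection{Samplers of copying type -- Proof of Theorem \ref{thm:is}}\label{proof:is}

We first relate the error to the tail of the weight, following \citet{chatterjee2018}.
For any valid proposal and $y>0$,
\begin{equation}\label{eq:cd}
2\,\PP_n(W>y)-2N/y\le\err(n,N)\le\sqrt{y/N}+2\,\PP_n(W>y).
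\end{equation}
For the upper bound, $W\,\I(W\le y)$ has conditional variance at most $y$ given the data, and $\E_{\QQ_n}[W;W>y]=\PP_n(W>y)$.
For the lower bound, let $\bar W$ be the average weight.
Then $\err(n,N)=2-2\E\min(\bar W,1)$, and $\E\min(\bar W,1)\le\E_{\QQ_n}[W;W\le y]+N\QQ_n(W>y)\le\PP_n(W\le y)+N/y$.

Next consider one step, with $k\ge2\lambda$.
Put $\Gamma=\Gamma_k[\pi_k^{(2)}]$, $\hat\Gamma=\Gamma_k[\hat\nu_k]$ and $\Gamma^*=p_{k+1}\otimes q_k^*$.
The pair $(a,b)$ is used with probability $\lambda/(k+\lambda)$, so \eqref{eq:pair} gives
\begin{equation*}
H^2(\Gamma,\hat\Gamma)\le\frac{\lambda}{k+\lambda}\E H^2(\pi_k^{(2)},\hat\nu_k)\le C\eps_k .
\end{equation*}
The laws $\Gamma^*$ and $\hat\Gamma$ agree conditionally on $(x,I)$, so their distance is that of their $(x,I)$-marginals.
The $(x,I)$-marginals of $\Gamma^*$ and $\Gamma$ are at distance $H(p_{k+1},p_k\otimes u_k)$.
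Hence, by Theorem \ref{thm:entropy},
\begin{equation*}
H(\Gamma,\Gamma^*)\le2H(\Gamma,\hat\Gamma)+H(p_{k+1},p_k\otimes u_k)\le C\sqrt{\eps_k}.
\end{equation*}
Both $\Gamma$ and $\Gamma^*$ have $x$-marginal $p_{k+1}$.
So the squared Hellinger distance between the true kernel and $q_k^*$ has mean at most $C\eps_k$ under $p_{k+1}$.
By Definition \ref{def:proposal}, the same holds for the proposal.

In Definition \ref{def:step}, the choice of transition is independent of $(z,a,b)$.
By induction, under $\PP_n$ the number of lineages is a Markov chain, and given its path so far, a state with $k+1$ lineages has law $p_{k+1}$.
Above $M\ge3\lambda$, this chain moves down by one with probability at least $3/4$, and up by one with probability at most $1/4$.
It therefore visits each level at most twice on average before hitting $M$.
Let $\PP_n^M$ and $\QQ_n^M$ be the laws of the stopped histories.
Lemma \ref{lem:chain} gives
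\begin{equation*}
H^2(\PP_n^M,\QQ_n^M)\le C\sum_{k\ge M}\eps_k\le C\lambda^2(\log M)^3/M .
\end{equation*}
This proves (i), since $\E_{\QQ_n}|W^M-1|=2\TV(\PP_n^M,\QQ_n^M)$.

For (ii), write $W=W^M\widetilde W$, where $\widetilde W$ is the contribution of the steps after $M$ lineages are reached.
On $\{W^M>4\}$ we have $(1-(W^M)^{-1/2})^2\ge1/4$, so $\PP_n(W^M>4)\le4H^2(\PP_n^M,\QQ_n^M)$.
The first state with $M$ lineages has law $p_M$, so the law of $\widetilde W$ under $\PP_n$ is that of $W$ under $\PP_M$.
Thus, for $n\ge M$,
\begin{equation*}
\PP_n(W>4y)\le C\lambda^2(\log M)^3/M+\PP_M(W>y).
\end{equation*}
For each fixed $m$, the history is $\PP_m$-almost surely finite, and so is $W$, by validity.
Letting $y\to\infty$ and then $M\to\infty$ shows that $\sup_n\PP_n(W>y)\to0$.
Now take $y=\sqrt N$ in \eqref{eq:cd}.
\qed

\subsection{Infinite sites -- Proof of Theorem \ref{thm:ism}}\label{proof:ism}

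\subsubsection{Stephens--Donnelly}

Under $\Gamma_k[\pi_k^{(2)}]$, the lineage $I$ is eligible.
The step is a merger if $x_I$ is shared, and a mutation otherwise.
In the first case the partner is uniform among the identical lineages.
In the second, the removed mutation is uniform among the private mutations of $I$, because their sites are exchangeable.
So the true kernel and the SD proposal agree given $(x,I)$.

The one-step relative entropy is therefore that of the law of $I$ given $x$ with respect to the uniform law on eligible lineages.
It is at most the relative entropy with respect to the uniform law on $[k+1]$.
The latter never exceeds $\log(k+1)$, and by \eqref{eq:recursion} its mean is $\KL(p_k\otimes u_k\|p_{k+1})$.

Under $\PP_n$, the mean number of visits to states with $k+1\le n$ lineages is $1+\theta/k$, and at each visit the state has law $p_{k+1}$.
Put $k_0=\lceil2\theta\log(e\theta)\rceil$.
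The chain rule for relative entropy and Theorem \ref{thm:entropy} give
\begin{equation*}
\KL(\PP_n\|\QQ_n)\le\sum_{k<k_0}\Big(1+\frac\theta k\Big)\log(k+1)+C\sum_{k\ge k_0}\eps_k\le C\theta\log^2(1+\theta).
\end{equation*}
The negative part of $\log W$ has $\PP_n$-mean at most $1$.
So $\PP_n(W>y)\le(\KL(\PP_n\|\QQ_n)+1)/\log y$ for $y>1$.
Taking $y=\sqrt N$ in \eqref{eq:cd} completes the proof of (i).
\qed

\subsubsection{Griffiths--Tavar\'e}

Keep $\QQ_n$ and $W$ for SD, and write $\QQ_n'$ and $W'$ for GT.
Let $h_i$ be the squared Hellinger distance between the two proposals at the $i$th step.
The number of steps is determined by the data, so
\begin{equation*}
Y=\sqrt{d\QQ_n'/d\QQ_n}\,\Big/\prod_i(1-h_i/2)
\end{equation*}
has mean one under $\QQ_n$. Hence $\E_{\PP_n}[Y/W]\le1$.
Moreover,
\begin{equation}\label{eq:gt}
W'=W\,\frac{d\QQ_n}{d\QQ_n'}\ge\frac1{W}\Big(\frac WY\Big)^2\exp\Big(\sum_ih_i\Big).
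\end{equation}
Under $\PP_n$, the variables $Y/W$ are tight, and so are the variables $W$, by part (i).

Call a state with $k$ lineages \emph{good} if it has at most $k/4$ haplotypes, of which $d\ge1$ have multiplicity two.
At a good state, SD merges one of these $d$ pairs with probability at least $2d/k$.
The GT weights sum to at least $3k/4$, so GT does this with probability at most $4d/(3k)$.
Thus $h_i\ge(\sqrt2-\sqrt{4/3})^2/k\ge1/(15k)$ at such a state.

Let $S=\sum_{k=2}^nk^{-1}\I(\text{the first state with $k$ lineages is good})$, so that $\sum_ih_i\ge S/15$.
Under $\PP_n$, the haplotypes of the first state with $k$ lineages follow the Ewens sampling formula.
Their mean number is $O(\theta\log k)$, and $d$ converges in law to a Poisson variable of mean $\theta/2$ \citep{arratia1992}.
So $\E S/\log n\to1-e^{-\theta/2}>0.39$.
Since $S\le\log n$, it follows that $\PP_n(S\ge\frac16\log n)\ge1/4$ for large $n$.
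By \eqref{eq:gt}, $\liminf_n\PP_n(W'>n^{1/95})\ge1/4$.
The lower bound in \eqref{eq:cd} with $y=n^{1/95}$ proves (ii).
\qed

\section{Discussion}\label{sect:discussion}

A copying approximation describes correctly the first event on a new lineage, and ignores the genealogy of the panel.
We have shown that, up to logarithms, ignoring this genealogy costs no more than misdescribing the second event.
As a result, nearly all of the discrepancy between the Li--Stephens model and the coalescent comes from the first $\lambda^{2+o(1)}$ haplotypes.
Likewise, nearly all of the error of importance sampling comes from the last $\lambda^{2+o(1)}$ lineages.
This supports the suggestion of \citet{faverokoskela} to concentrate replicates near the root, and indicates a switching level which does not grow with the sample size.

The results have limitations.
They hold on average over data drawn from the model at which the likelihood is evaluated.
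They control the mean absolute error of importance sampling, and we make no claim about the variance of the weights.
The number of replicates guaranteed by Theorem \ref{thm:ism} is exponential in $\theta\log^2(1+\theta)$, so it is compatible with the deterioration which \citet{faverokoskela} observed over a finite range of sample sizes.
With recombination, the number of replicates in Theorem \ref{thm:is} is finite but not explicit.
Finally, Theorem \ref{thm:copying} requires $k\ge2\lambda$.
For a long neutral chromosome it applies to each window whose scaled length is small compared with the panel.

Several questions remain.
The worst-case threshold for the panel size lies between $\lambda^2\log\lambda$ and $\lambda^2(\log\lambda)^3$, and we do not know the correct power of the logarithm.
Our argument also uses binary mergers in an essential way, through \eqref{eq:kolmogorov} and the Ewens form of the reference weight.
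It would be interesting to know which approximations, if any, have summable error under coalescents with multiple mergers.

\end{document}
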